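\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1}:~}{\hfill$\Box$\par\medskip}
\newcommand{\col}{\operatorname{col}}

\begin{document}
\begin{frontmatter}
\title{Finite-dimensional observer-based control of the 1D heat equation up to the fast-varying delay margin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz and Fridman proved that the 1D heat equation with Neumann actuation and non-local measurement can be stabilized by a finite-dimensional observer-based controller if its fast-varying input and output delays are small. We determine how large these delays may be. A known output delay may have any bound. For an input delay in $[r,r+\theta]$ whose current value is known, every $r$ is admissible, and the largest $\theta$ compatible with a prescribed decay rate equals $1/k(r)$ up to absolute constants. Here $k$ is an explicit sum over the modes that must be controlled. The lower bound is achieved by a design based on one LMI, which does not involve the observer dimension or the output delay. The upper bound holds for every causal controller, including nonlinear and time-varying ones. For one unstable mode $q$, we locate the largest admissible $r$ within $\theta/2$ and show that the margin is asymptotic to $(2/q)e^{-qr}$. If the input delay is known in advance, all restrictions on the delays disappear.
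\end{abstract}
\end{frontmatter}

\section{Introduction}
Constructive LMI conditions for finite-dimensional observer-based control of parabolic PDEs were introduced in \cite{KF20} and extended to small delays in \cite{KF21}. The starting point of the present paper is \cite{KF}, which treats an input delay in $[r,r+\theta]$ and an output delay bounded by $\tau_M$. Both delays are fast-varying, that is, their derivatives are not constrained. Theorems 3.1--3.3 of \cite{KF} give LMIs that are proved feasible for a large observer dimension and \emph{small} $r$, $\theta$ and $\tau_M$.

Arbitrarily large \emph{constant} delays were later compensated in \cite{KFsub,LP1} (input) and \cite{LP2} (output, or both). Small fast-varying delays in 2D were treated in \cite{WF}. Under state feedback, predictors tolerate small variations around a large input delay, both for ODEs \cite{KK} and for parabolic PDEs \cite{LPS}. These results are sufficient conditions for particular controllers.

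Limits on uncertain delays are known for linear time-invariant controllers \cite{MM,QZC}. They need not apply to other controllers: time-varying feedback can tolerate an arbitrarily large unknown constant delay \cite{MD}. We are not aware of matching bounds over all causal controllers for fast-varying delays.

The contribution of this paper is as follows.
\begin{enumerate}
\item We remove the smallness assumptions on $r$ and $\tau_M$, and all regularity assumptions on the delays. The design uses one LMI, whose order exceeds the number of controlled modes by one (Theorem \ref{T1}). Unknown input delays are also covered (Theorem \ref{T2}).
\item Our main result, Theorem \ref{T4}, shows that the largest $\theta$ tolerated by \emph{any causal controller} lies between $1/(4k(r))$ and $107/k(r)$, with $k$ given by \eqref{k}. This holds for every reaction coefficient $q>0$, every $r\ge0$ and every decay rate, and our design achieves the lower bound.
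\item For one unstable mode, our design stabilizes if $q\theta e^{qr}<1+e^{-q\theta}$, whereas no causal controller does if $(1-e^{-q\theta})e^{qr}\ge1+e^{-q\theta}$. In the example of \cite{KF} with $\theta=0.01$, the largest admissible $r$ lies between $1.394$ and $1.400$. The value certified in \cite{KF} is $0.3$.
\item The obstruction is causality: if the input delay is known in advance, every $\theta$ is admissible (Theorem \ref{T3}).
\end{enumerate}

Several ingredients are borrowed. The modal observer with gains on the leading modes comes from \cite{KF20,KF}, and the predictor from \cite{Art}. We use the input-output approach to varying delays \cite{FS}, with the two-term approximation of \cite{GZX}. Analytic interpolation was applied to delay margins in \cite{QZC}. The observer gain is a standard Gramian (Kalman-type) gain; see \cite{ZF} for another treatment of known time-varying measurement delays in ODEs. The random signs in Section \ref{Snec} are in the spirit of the uncertainty threshold principle \cite{AKG}.

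\emph{Notations and preliminaries:}
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and norm of $L^2(0,1)$, and $|\cdot|$ is the Euclidean norm. The Neumann eigenfunctions $\phi_0=1$, $\phi_n=\sqrt2\cos(n\pi x)$, $n\geq1$, form an orthonormal basis. We put $a_n=q-n^2\pi^2$ and $b_n=\phi_n(1)$. Given $\delta$, we write
\[
[f]_T^2=\int_0^Te^{2\delta t}|f(t)|^2dt,\qquad |f|_\delta^2=\int_0^\infty e^{-2\delta t}|f(t)|^2dt .
\]

\begin{lemma}\label{L0}
Let $J_0,\dots,J_{N_0}$ be disjoint compact intervals and let $\gamma_0,\dots,\gamma_{N_0}\ne0$. There is $\sigma>0$ such that
\[
\max_j\min_{s\in J_j}\Big|\sum_{n=0}^{N_0}\gamma_n\xi_ne^{-a_ns}\Big|\ge\sigma|\xi|,\qquad \xi\in\mathbb R^{N_0+1}.
\]
\end{lemma}
\begin{proof}
For $\xi\neq0$ the sum has at most $N_0$ real zeros, by Rolle's theorem. The left-hand side is therefore positive on the unit sphere. It is also continuous and homogeneous.
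\end{proof}

\section{$L^2$-stabilization under large delays}
Consider, for $q>0$ and $c\in L^2(0,1)$, the system
\begin{equation}\label{pde}
\begin{aligned}
&z_t=z_{xx}+qz,\qquad z_x(0,t)=0,\qquad z_x(1,t)=w(t):=u(t-\tau_u(t)),\\
&y(t)=\langle c,z(\cdot,t-\tau_y(t))\rangle,\qquad z(\cdot,0)=z^\circ\in L^2(0,1),
\end{aligned}
\end{equation}
where $u(t)=0$ for $t<0$. The delays are arbitrary Borel functions with
\begin{equation}\label{del}
r\le\tau_u(t)\le r+\theta,\qquad 0\le\tau_y(t)\le\tau_M ,
\end{equation}
where $r,\theta,\tau_M\ge0$. The value $\tau_y(t)$ is known at time $t$. As in \cite{KF}, $z(\cdot,t)=z^\circ$ for $t\le0$, so we may assume $\tau_y(t)\le t$. Solutions are understood in the mild sense: $z=\sum_nz_n(t)\phi_n$, where
\begin{equation}\label{modes}
\dot z_n=a_nz_n+b_nw,\qquad n\ge0.
\end{equation}
Since $\sum_{n\ge1}b_n^2/n^2<\infty$, the Cauchy--Schwarz inequality shows that $w\mapsto z$ is bounded from $L^2(0,T)$ to $C([0,T];L^2(0,1))$.

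Fix a decay rate $\delta>0$. Let $N_0$ satisfy
\begin{equation}\label{N0}
a_n<-\delta\quad(n>N_0),\qquad c_n:=\langle c,\phi_n\rangle\ne0\quad(n\le N_0),
\end{equation}
and denote $A_0=\operatorname{diag}\{a_n\}_{n=0}^{N_0}$, $B_0=\col\{b_n\}_{n=0}^{N_0}$, $C_0=[c_0,\dots,c_{N_0}]$. In this section, constants $M,M_1,M_2$ may depend on the bounds in \eqref{del}, but not on $T$, $z^\circ$ or the delay functions.

\subsection{Observer for an arbitrary output delay}
Assume that $\tau_u(t)$, and hence $w(t)$, is known at time $t$. For $N>N_0$ let $\hat z=\sum_{n=0}^N\hat z_n(t)\phi_n$ and $\hat z^{N_0}=\col\{\hat z_n\}_{n=0}^{N_0}$, where $\hat z_n(0)=0$ and
\begin{equation}\label{obs}
\begin{aligned}
&\dot{\hat z}^{N_0}=A_0\hat z^{N_0}+B_0w+\nu,\qquad \dot{\hat z}_n=a_n\hat z_n+b_nw\quad(N_0<n\le N),\\
&\nu=S^{-1}C^T(y-\hat y),\qquad C(t)=C_0e^{-A_0\tau_y(t)},\\
&\hat y(t)=C(t)\Big[\hat z^{N_0}(t)-\int_{t-\tau_y(t)}^te^{A_0(t-s)}B_0w(s)ds\Big]+\sum_{n=N_0+1}^Nc_n\hat z_n(t-\tau_y(t)),\\
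&\dot S=-2\mu S-A_0S-SA_0+C^TC,\qquad S(0)=I,\qquad \mu>\max\{\delta,-a_{N_0}\}.
\end{aligned}
\end{equation}
Thus the current estimate of the leading modes is propagated back to the instant of measurement. As in \cite{KF}, ``finite-dimensional'' refers to the number of modes; integrals over bounded past intervals are allowed.

Fix $\mu_1\in(\delta,-a_{N_0+1})$ and let $\omega_N=\sum_{n>N}2/(|a_n|-\mu_1)$. Note that $\omega_N\to0$ as $N\to\infty$.

\begin{lemma}\label{Lobs}
There is $M_1$, independent of $N$ and $w$, such that for all $T\ge0$
\begin{equation}\label{obsest}
[\nu]_T+e^{\delta T}\|z(\cdot,T)-\hat z(\cdot,T)\|\le M_1\big(\|z^\circ\|+\sqrt{\omega_N}\,[w]_T\big).
\end{equation}
\end{lemma}
\begin{proof}
For $\xi\in\mathbb R^{N_0+1}$ we have
\[
\xi^TS(t)\xi=|e^{-(A_0+\mu I)t}\xi|^2+\int_0^te^{-2\mu s}\big(C_0e^{-A_0(s+\tau_y(t-s))}\xi\big)^2ds .
\]
Since $A_0+\mu I>0$, $S$ is uniformly bounded. Let $s_j=j(\tau_M+2)$. If $s\in[s_j,s_j+1]$, then $s+\tau_y(t-s)\in J_j:=[s_j,s_j+\tau_M+1]$. By Lemma \ref{L0}, the integral is at least $e^{-2\mu(s_{N_0}+1)}\sigma^2|\xi|^2$ for $t\ge s_{N_0}+1$. For smaller $t$ the first term gives a lower bound. Hence $S^{-1}$ is uniformly bounded.

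Let $\tilde z_n=z_n-\hat z_n$, with $\hat z_n=0$ for $n>N$, and let $\tilde z^{N_0}=\col\{\tilde z_n\}_{n=0}^{N_0}$. By variation of constants,
\[
y-\hat y=C\tilde z^{N_0}+\zeta,\qquad \dot{\tilde z}^{N_0}=A_0\tilde z^{N_0}-\nu,\qquad \zeta(t):=\sum_{n>N_0}c_n\tilde z_n(t-\tau_y(t)).
\]
Therefore $V_o=(\tilde z^{N_0})^TS\tilde z^{N_0}$ satisfies
\[
\dot V_o=-2\mu V_o-(C\tilde z^{N_0})^2-2\zeta C\tilde z^{N_0}\le-2\mu V_o+\zeta^2 .
\]
Since $\mu>\delta$, this gives $[\nu]_T+e^{\delta T}|\tilde z^{N_0}(T)|\le M(\|z^\circ\|+[\zeta]_T)$.

Among the errors with $n>N_0$, only those with $n>N$ are driven by $w$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{Om}
\sum_{n>N_0}\tilde z_n^2(t)\le\Omega(t):=2e^{-2\mu_1t}\|z^\circ\|^2+\omega_N\int_0^te^{-2\mu_1(t-s)}w^2(s)ds .
\end{equation}
The function $e^{2\mu_1t}\Omega(t)$ is nondecreasing, so $\zeta^2(t)\le\|c\|^2e^{2\mu_1\tau_M}\Omega(t)$. Since $\mu_1>\delta$, both $e^{2\delta T}\Omega(T)$ and $\int_0^Te^{2\delta t}\Omega\,dt$ are at most $M(\|z^\circ\|^2+\omega_N[w]_T^2)$. This proves \eqref{obsest}.
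\end{proof}

\subsection{Predictor-based control: known input delay}
Decompose $w=\bar w+d$, where $\bar w(t)=\frac12[u(t-r)+u(t-r-\theta)]$. We predict with respect to $\bar w$:
\begin{equation}\label{pred}
\bar z(t)=e^{A_0r}\hat z^{N_0}(t)+\frac12\sum_{h=r,\,r+\theta}\int_{t-h}^te^{A_0(t-s+r-h)}B_0u(s)ds .
\end{equation}
Denote $\bar B_0=\frac12(I+e^{-A_0\theta})B_0$, $\kappa=\frac\theta2e^{\delta(r+\theta)}$ and
\[
X=\begin{bmatrix}\bar z\\u\end{bmatrix},\quad F=\begin{bmatrix}A_0&\bar B_0\\0&0\end{bmatrix},\quad G=\begin{bmatrix}0\\1\end{bmatrix},\quad E=\begin{bmatrix}e^{A_0r}B_0\\0\end{bmatrix}.
\]
For a matrix $Q>0$ of order $N_0+2$, the control law is
\begin{equation}\label{law}
\dot u=v:=-G^TQ^{-1}X,\qquad u(0)=0 .
\end{equation}
The right-hand sides of the equations for $(z,\hat z,u)$ at time $t$, including $w(t)$, are linear in these variables and bounded by their supremum over $[0,t]$. Picard iteration therefore gives a unique global continuous solution. Differentiating \eqref{pred}, we obtain
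\begin{equation}\label{X}
\dot X=FX+Gv+Ed+\col\{e^{A_0r}\nu,0\},\qquad X(0)=0 .
\end{equation}

\begin{theorem}\label{T1}
Consider \eqref{pde}, \eqref{del} with $\tau_u(t)$ known at time $t$. Let $\delta>0$ and $N_0$ satisfy \eqref{N0}. Let there exist $Q>0$ such that
\begin{equation}\label{LMI}
(F+\delta I)Q+Q(F+\delta I)^T-GG^T+\kappa^2EE^T<0 .
\end{equation}
Then for every $\tau_M$ and all large enough $N$, the system under the controller \eqref{obs}, \eqref{pred}, \eqref{law} satisfies
\begin{equation}\label{stab}
\|z(\cdot,t)\|+\|z(\cdot,t)-\hat z(\cdot,t)\|+|u(t)|\le Me^{-\delta t}\|z^\circ\|,\qquad t\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
We have
\[
2d(t)=\int_{t-r-\theta}^{t-\tau_u(t)}v\,ds-\int_{t-\tau_u(t)}^{t-r}v\,ds,\qquad\text{so}\qquad |d(t)|\le\frac12\int_r^{r+\theta}|v(t-s)|ds .
\]
Minkowski's inequality gives $[d]_T\le\kappa[v]_T$. Let $V=X^TQ^{-1}X$, and use
\[
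2X^TQ^{-1}Ed\le\kappa^2(E^TQ^{-1}X)^2+\kappa^{-2}d^2 .
\]
(If $\theta=0$, then $d=0$ and these terms are absent.) By \eqref{law}--\eqref{LMI} and Young's inequality, for some $\varepsilon>0$,
\[
\dot V+2\delta V\le-\varepsilon|X|^2-v^2+\kappa^{-2}d^2+M|\nu|^2 .
\]
We multiply by $e^{2\delta t}$ and integrate. Since $[w]_T\le e^{\delta(r+\theta)}[u]_T+\kappa[v]_T$, we find
\begin{equation}\label{gain}
e^{\delta T}|X(T)|+[v]_T+[w]_T\le M_2[\nu]_T ,
\end{equation}
with $M_2$ independent of $N$. Choose $N$ such that $M_1M_2\sqrt{\omega_N}<1$. By \eqref{obsest} and \eqref{gain}, $[w]_T+[\nu]_T\le M\|z^\circ\|$ for all $T$. Hence $\|z-\hat z\|$, $|X|$ and $|w|$ are at most $Me^{-\delta t}\|z^\circ\|$. The same bound follows for $\hat z^{N_0}$ from \eqref{pred}, and for the remaining $\hat z_n$ from \eqref{obs} and $a_n<-\delta$.
\end{proof}

Explicit feasibility conditions for \eqref{LMI} are given in Lemma \ref{Lfeas}.

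\subsection{Predictor-based control: unknown input delay}
If $\tau_u$ is unknown, we replace $w(t)$ by $u(t-r)$ in \eqref{obs} and set $\theta=0$ in \eqref{pred}--\eqref{LMI}. This LMI is feasible, because $(F,G)$ is controllable.

\begin{theorem}\label{T2}
Consider \eqref{pde}, \eqref{del} with unknown $\tau_u$. Let $\delta>0$ and $N_0$ satisfy \eqref{N0}. For any $r,\tau_M\ge0$ there is $\theta_0>0$ such that the modified controller guarantees \eqref{stab} for $\theta\le\theta_0$ and all large enough $N$.
\end{theorem}
\begin{proof}
Let $\theta\le1$. Now $d=w-u(\cdot-r)$, and $[d]_T\le\theta e^{\delta(r+1)}[v]_T$. This signal is absent from \eqref{X}, so \eqref{gain} holds with $M_2$ independent of $\theta$.

The proof of Lemma \ref{Lobs} changes in three places. The equation for $\tilde z^{N_0}$ gains the term $B_0d$. The signal $\zeta$ gains $-C(t)\int_{t-\tau_y(t)}^te^{A_0(t-s)}B_0d(s)ds$. The function $\Omega$ gains $\omega_{N_0}\int_0^te^{-2\mu_1(t-s)}d^2(s)ds$. Hence \eqref{obsest} holds with $[d]_T$ added inside the parentheses, and with $M_1$ independent of $N$ and $\theta$. The proof ends as before, provided $M_1M_2(\sqrt{\omega_N}+\theta e^{\delta(r+1)})<1$.
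\end{proof}

\subsection{Input delay known in advance}
\begin{theorem}\label{T3}
Consider \eqref{pde}, \eqref{del} with arbitrary $r,\theta,\tau_M\ge0$. Let $\delta>0$ and $N_0$ satisfy \eqref{N0}, and put $L=2\theta+2$, $T_p=(N_0+1)L+r$. If $\tau_u$ is known $T_p$ time units ahead, then for all large enough $N$ a piecewise constant controller based on \eqref{obs} guarantees \eqref{stab}.
\end{theorem}
\begin{proof}
For $j\ge0$ and $0\le i\le N_0$, let $u=u_{j,i}$ on $jT_p+iL+[0,\theta+1]$, and let $u=0$ elsewhere. Let $\mathcal T_{j,i}$ be the set of $t$ for which $t-\tau_u(t)$ lies in this interval. Then
\[
iL+r+[\theta,\theta+1]\subseteq\mathcal T_{j,i}-jT_p\subseteq J_i:=iL+r+[0,2\theta+1].
\]
The $J_i$ are disjoint subsets of $[0,T_p)$. Hence the matrix $\mathcal M_j$ with columns $\int_{\mathcal T_{j,i}}e^{-A_0(t-jT_p)}B_0dt$ is known at time $jT_p$. Lemma \ref{L0} gives $|\xi^T\mathcal M_j|\ge\sigma|\xi|$, uniformly in $j$ and $\tau_u$. Choose $\col\{u_{j,i}\}_i=-\mathcal M_j^{-1}\hat z^{N_0}(jT_p)$. Then
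\[
\hat z^{N_0}((j+1)T_p)=\int_{jT_p}^{(j+1)T_p}e^{A_0((j+1)T_p-s)}\nu(s)ds .
\]
It follows that $e^{\delta T}(|u(T)|+|\hat z^{N_0}(T)|)+[w]_T\le M_2[\nu]_T$, with $M_2$ independent of $N$. We conclude as in Theorem \ref{T1}.
\end{proof}

\section{The fast-varying delay margin}
A \emph{causal controller} is any rule that assigns to $(z^\circ,\tau_u,\tau_y)$ a locally bounded Borel function $u$, such that $u|_{[0,t]}$ depends on $\tau_u$ only through $\tau_u|_{[0,t]}$. It may be nonlinear, time-varying and infinite-dimensional, and it may use the full state. It \emph{achieves the rate} $\delta'$ if, for some $M$,
\begin{equation}\label{rate}
\|z(\cdot,t)\|+|u(t)|\le Me^{-\delta't}\|z^\circ\|
\end{equation}
for all $t\geq0$, all $z^\circ$ and all delays subject to \eqref{del}. For $\delta\ge0$, the \emph{margin} $\theta^*(r,\delta)$ is the supremum of those $\theta$ for which some causal controller achieves some rate $\delta'>\delta$. In particular, $\theta^*(r,0)$ is the margin of exponential stabilizability.

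Let $\alpha_n=a_n+\delta$, and let $m$ be the largest index with $\alpha_m>0$. Define
\begin{equation}\label{k}
k(t)=\sum_{n=0}^m\rho_ne^{\alpha_nt},\qquad \rho_n=2\alpha_n\prod_{j\le m,\ j\ne n}\frac{\alpha_n+\alpha_j}{\alpha_n-\alpha_j}.
\end{equation}

\begin{theorem}\label{T4}
Consider \eqref{pde}, \eqref{del} with $q>0$ and $r,\tau_M\ge0$. Let $\delta\ge0$, and assume that $c_n\ne0$ whenever $a_n\ge-\delta$.

(i) The margin satisfies
\begin{equation}\label{main}
\frac1{4k(r)}\le\theta^*(r,\delta)\le\frac{107}{k(r)} .
\end{equation}
For $\theta<1/(4k(r))$, the controller of Theorem \ref{T1} achieves a rate larger than $\delta$.

(ii) Let $q<\pi^2$, $\delta=0$, $\theta>0$ and
\[
r_-=\frac1q\ln\frac{1+e^{-q\theta}}{q\theta},\qquad r_+=\frac1q\ln\frac{1+e^{-q\theta}}{1-e^{-q\theta}} .
\]
If $r<r_-$, the controller of Theorem \ref{T1} achieves a positive rate. If $r\ge r_+$, no causal controller does. Moreover, $r_+-r_-<\theta/2$ and
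\[
\lim_{r\to\infty}qe^{qr}\theta^*(r,0)=2 .
\]
\end{theorem}

Thus the margin is of order $1/\sum_{n\le m}\alpha_n$ at $r=0$, and of order $e^{-(q+\delta)r}/\rho_0$ for large $r$. For comparison, condition (2.5) of \cite{KK}, applied to the scalar ODE $\dot x=qx+w$, gives asymptotically half of the margin in (ii).

The proof uses the all-pass functions
\[
\beta(s)=\prod_{n=0}^m\frac{s-\alpha_n}{s+\alpha_n},\qquad\beta_\delta(s)=\frac{s-\delta}{s+\delta}\,\beta(s).
\]
By partial fractions, $1/\beta(s)-1=\sum_n\rho_n/(s-\alpha_n)$ is the Laplace transform of $k$.

\begin{lemma}\label{Lk}
The value $k(r)$ is continuous in $\delta$. On $[0,\infty)$, all derivatives of $k$ are positive and $k'\ge\delta k$. Moreover, $k(0)=2\sum_{n\le m}\alpha_n\ge2\delta$, $k'(0)=k(0)^2/2$, and
\begin{equation}\label{lc}
k(r)-k(0)\le e\max_{0\le t\le r}(r-t)k'(t).
\end{equation}
\end{lemma}
\begin{proof}
We have $k(t)=\frac1{2\pi i}\oint e^{st}\beta(s)^{-1}ds$ over a large circle, and a factor with $\alpha_n=0$ does not change $\beta$. This gives continuity. Expanding $1/\beta$ at infinity, we find $k^{(j)}(0)=p_{j+1}$, where
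\[
\sum_{j\ge0}p_jx^j=\prod_{n=0}^m\frac{1+\alpha_nx}{1-\alpha_nx}.
\]
Clearly $p_j>0$ and $p_1=2\sum\alpha_n$. The logarithm of the product is odd, so $p_2=p_1^2/2$. The product times $1-\alpha_0x$ has nonnegative coefficients, so $p_{j+1}\ge\alpha_0p_j\ge\delta p_j$.

Each factor has the log-concave coefficient sequence $1,2\alpha_n,2\alpha_n^2,\dots$, and convolution preserves log-concavity of positive sequences \cite{Hog}. Hence $p_{j+1}/p_j$ is nonincreasing. Now $k''(t)/k'(t)$ is the mean of $p_{j+3}/p_{j+2}$ with weights proportional to $p_{j+2}t^j/j!$. Its derivative is $1/t$ times the covariance of this sequence with $j$, which is nonpositive. So $\ln k'$ is concave on $[0,\infty)$.

Let $r>0$ and $\varphi(x)=k'(r-x)$, and let $x_0\in(0,r]$ maximize $x\varphi(x)$. Then $(\ln\varphi)'(x_0)\ge-1/x_0$, with equality unless $x_0=r$. By concavity, $\varphi(x)\le\varphi(x_0)e^{1-x/x_0}$ on $[0,r]$. Integration gives \eqref{lc}.
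\end{proof}

\subsection{Feasibility of the LMI}
\begin{lemma}\label{Lfeas}
Let $\delta>0$, $a_{m+1}<-\delta$ and $N_0=m$. Then \eqref{LMI} has a solution $Q>0$ if $\theta k(r)\le1/4$. For $m=0$, it also has one if
\begin{equation}\label{one}
(q+2\delta)\,\theta\,e^{qr+\delta(r+\theta)}<1+e^{-q\theta}.
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalues of $F_\delta=F+\delta I$ are positive. Put $\mathcal Q(Y)=\int_0^\infty e^{-F_\delta t}Ye^{-F_\delta^Tt}dt$, so that $F_\delta\mathcal Q(Y)+\mathcal Q(Y)F_\delta^T=Y$. If $Q_0=\mathcal Q(GG^T-\kappa^2EE^T)>0$, then $Q=Q_0-\varepsilon\mathcal Q(I)$ is a solution for small $\varepsilon>0$.

Given $\xi=\col\{\xi_1,\xi_2\}\ne0$ with $\xi_2\in\mathbb R$, define $\Phi\not\equiv0$ by $\Phi'(t)=-\xi_1^Te^{-A_0t}B_0$ and $\Phi(0)+\Phi(\theta)=2\xi_2$. Then
\[
\xi^Te^{-Ft}G=\tfrac12[\Phi(t)+\Phi(t+\theta)],\qquad \xi^Te^{-Ft}E=-\Phi'(t-r).
\]
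Hence $\xi^TQ_0\xi>0$ if and only if
\begin{equation}\label{pick}
\theta e^{\delta(r+\theta)}|\Phi'(\cdot-r)|_\delta<|\Phi+\Phi(\cdot+\theta)|_\delta .
\end{equation}
For $m=0$, $\Phi$ is a combination of $1$ and $e^{-qt}$. Since $\min_{\gamma\in\mathbb R}|e^{-qt}+\gamma|_\delta=\frac q{q+2\delta}|e^{-qt}|_\delta$, condition \eqref{one} implies \eqref{pick}.

For general $m$, we claim that for every $r\ge0$
\begin{equation}\label{mark}
e^{\delta r}|\Phi'(\cdot-r)|_\delta\le3k(r)|\Phi|_\delta .
\end{equation}
Let
\[
R(s)=\sum_{n=0}^m\frac{\rho_n(\alpha_n+\delta)e^{\alpha_nr}}{s-\alpha_n},\qquad H=\beta_\delta R .
\]
The function $H$ is rational, stable and strictly proper. Since $R(s)-(s+\delta)e^{rs}/\beta(s)$ is entire, $H(s)$ agrees with $(s-\delta)e^{rs}$ at the zeros of $\beta_\delta$, counting multiplicity. The function $\Psi(t)=e^{-\delta t}\Phi(t)$ is a combination of $e^{-\alpha_nt}$ and $e^{-\delta t}$, and also of $te^{-\delta t}$ if $\delta$ is a double zero. Therefore the impulse response $\eta$ of $H$ satisfies
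\[
\int_0^\infty\eta(s)\Psi(t+s)ds=-(\Psi'+\delta\Psi)(t-r)=-e^{\delta r}e^{-\delta t}\Phi'(t-r).
\]
By Plancherel's theorem, \eqref{mark} holds if $|R|\le3k(r)$ on the imaginary axis. Direct integration gives
\[
e^{-rs}R(s)=(s+\delta)\big(1/\beta(s)-1\big)-k(0)-\int_0^r(k'+\delta k)(t)e^{-st}dt .
\]
For imaginary $s\neq0$, each factor of $1/\beta(s)$ is unimodular and differs from $1$ by at most $2\alpha_n/|s|$. Hence $|1/\beta(s)-1|\le\min\{2,k(0)/|s|\}$. By Lemma \ref{Lk},
\[
|R(s)|\le k(0)+2\delta+k(0)+2(k(r)-k(0))\le3k(r),
\]
which proves \eqref{mark}.

Using \eqref{mark} with $r=0$, we get
\[
|\Phi(\cdot+\theta)-\Phi|_\delta\le\theta e^{\delta\theta}|\Phi'|_\delta\le3\theta e^{\delta\theta}k(r)|\Phi|_\delta .
\]
So \eqref{pick} holds if $3\theta e^{\delta\theta}k(r)<1$. If $\theta k(r)\le1/4$, then $\delta\theta\le1/8$, and $\frac34e^{1/8}<1$.
\end{proof}

\subsection{Necessary conditions for all causal controllers}\label{Snec}
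The idea is that any change of the control gives the delay a choice between two different inputs. The controller can respond to this choice only $r$ time units later, and its response creates a new choice.

\begin{lemma}\label{Lnec}
Let $r,\theta>0$, and let a causal controller achieve a rate $\delta'>\delta\ge0$. Then
\begin{equation}\label{nec1}
h\,\theta\,k'(r-3h-\theta)\le\sqrt{8+2\delta^2\theta^2}\qquad\text{whenever } h>0,\ 3h+\theta\le r,
\end{equation}
and
\begin{equation}\label{nec2}
e^{(q+\delta)r}\tanh(q\theta/2)<1 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: a family of delays.} Fix $\tau_y$, $z^\circ=\phi_0$ and $h\in(0,r]$. Let $I_j=[jh,(j+1)h)$ and $D(t)=u(t-r)-u(t-r-\theta)$. Given signs $\epsilon_0,\epsilon_1,\ldots\in\{\pm1\}$, define $\tau_u$ on $I_j$ by
\[
\tau_u(t)=r\ \text{ if }\epsilon_jD(t)\ge0,\qquad \tau_u(t)=r+\theta\ \text{ otherwise}.
\]
This is a valid recursion. Indeed, by causality, $\epsilon_0,\dots,\epsilon_{j-1}$ determine $u$ on $[0,jh)$. They therefore determine $z(\cdot,jh)$, as well as $D$ and $\bar w$ on $[0,jh+r)\supseteq I_j$. We obtain
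\begin{equation}\label{adv}
w=\bar w+\tfrac12\epsilon_j|D|\quad\text{on }I_j .
\end{equation}
For no sign sequence can $D$ vanish almost everywhere, since otherwise $u=w=0$ a.e.\ and $z_0(t)=e^{qt}$. By \eqref{modes} and \eqref{rate},
\begin{equation}\label{mom}
z_n(jh)=-b_n\int_0^\infty e^{-a_nt}w(jh+t)dt,\qquad n\le m .
\end{equation}
All integrals below converge absolutely and uniformly in the signs, because $\delta'>\delta$.

\emph{Step 2: proof of \eqref{nec2}.} Take $h=r$. Put $\lambda=\coth(q\theta/2)$ and
\[
Z_j=\sup_\epsilon\int_0^\infty e^{-qt}|D(jr+t)|dt .
\]
Fix $\epsilon_0,\dots,\epsilon_{j-1}$ and continue with all signs $+1$ or with all signs $-1$. We mark the two solutions by $\pm$ and evaluate them at $jr+t$. The delayed controls $u^\pm(jr+t-r)$ coincide for $t<r$. Shifting their difference by $\theta$ multiplies its Laplace transform at $q$ by $e^{-q\theta}$, so
\[
\int_0^\infty e^{-qt}(\bar w^+-\bar w^-)dt=\frac\lambda2\int_r^\infty e^{-qt}(D^+-D^-)dt .
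\]
Both solutions have the same $z_0(jr)$. Hence \eqref{adv} and \eqref{mom} give
\[
\int_0^\infty e^{-qt}(|D^+|+|D^-|)dt\le\lambda\int_r^\infty e^{-qt}(|D^+|+|D^-|)dt .
\]
Since $D^+=D^-$ for $t<r$, we get $\int_0^re^{-qt}|D(jr+t)|dt\le(\lambda-1)e^{-qr}Z_{j+1}$. Therefore $Z_j\le\lambda e^{-qr}Z_{j+1}$. If \eqref{nec2} fails, then $Z_0\le e^{\delta jr}Z_j\to0$, contradicting Step 1.

\emph{Step 3: random signs.} Now let $3h+\theta\le r$, and let the signs be independent and uniformly distributed. For a bounded random variable $U$, put
\[
\Delta_jU=\mathbb E[\epsilon_jU\mid\epsilon_0,\dots,\epsilon_{j-1}].
\]
The variables $\epsilon_j\Delta_jU$ are the martingale differences of $U$, so
\begin{equation}\label{bessel}
\sum_j\mathbb E(\Delta_jU)^2\le\mathbb EU^2 .
\end{equation}
Let $\Phi$ be any function whose derivative lies in $\mathcal E=\operatorname{span}\{e^{-a_nt}\}_{n\le m}$. Then $\psi=\Phi-\Phi(\cdot+\theta)\in\mathcal E$. By \eqref{mom},
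\[
\Delta_j\int_0^\infty\psi(t)w(jh+t)dt=0 .
\]
We substitute \eqref{adv}. For $i>j$, the term $\epsilon_i|D|$ on $I_i$ contributes nothing, because $\epsilon_i$ is independent of $\epsilon_0,\dots,\epsilon_j$ and $D|_{I_i}$ jointly. The function $g(t)=\Delta_ju(jh+t-r)$ vanishes for $t<r$, and
\[
\int\psi(t)[g(t)+g(t-\theta)]dt=\int[\Phi(t)-\Phi(t+2\theta)]g(t)dt=\int[\Phi(t)+\Phi(t+\theta)][g(t)-g(t-\theta)]dt .
\]
Consequently,
\begin{equation}\label{key}
\int_0^h\psi(t)|D(jh+t)|dt=-\int_r^\infty[\Phi(t)+\Phi(t+\theta)]\,\Delta_jD(jh+t)dt .
\end{equation}

\emph{Step 4: the test function.} Let $\ell$ be the exponential polynomial, defined on $\mathbb R$, whose Laplace transform is $1/\beta_\delta-1$. Explicitly,
\[
\ell(t)=k(t)+2\delta e^{\delta t}+2\delta\int_0^te^{\delta(t-s)}k(s)ds,\qquad \ell'-\delta\ell=k'+\delta k .
\]
Choose
\[
\Phi_0(t)=\int_0^h\ell(r-t-s)ds,\qquad \Phi(t)=e^{\delta t}\int_0^h\Phi_0(t+s)ds .
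\]
Then
\[
-\Phi'(t)=e^{\delta t}\int_0^h\!\!\int_0^h(k'+\delta k)(r-t-s_1-s_2)ds_1ds_2\in\mathcal E .
\]
By Lemma \ref{Lk}, for $t\in[0,h]$,
\[
\psi(t)\ge\Lambda e^{\delta t},\qquad \Lambda:=h^2k'(r-3h-\theta)\int_0^\theta e^{\delta s}ds .
\]
From $\beta_\delta(s)=1/\beta_\delta(-s)$ we obtain $\beta_\delta(s)=1-\int_0^\infty\ell(-t)e^{-st}dt$. Thus, for $t>0$, $-\Phi_0(r+t)$ is the response of the all-pass filter $\beta_\delta$ to the indicator function of $[-h,0]$. By Plancherel's theorem, $\int_r^\infty\Phi_0^2dt\le h$. Hence $\Xi=\Phi_0+e^{\delta\theta}\Phi_0(\cdot+\theta)$ satisfies
\[
\Phi(t)+\Phi(t+\theta)=e^{\delta t}\int_0^h\Xi(t+s)ds,\qquad\int_r^\infty\Xi^2dt\le(1+e^{\delta\theta})^2h .
\]

\emph{Step 5: proof of \eqref{nec1}.} Put $Y_j=\int_{I_j}e^{\delta t}|D(t)|dt$ and $U(t)=\int_{t-h}^te^{\delta s}D(s)ds$. Multiply \eqref{key} by $e^{\delta jh}$ and change the order of integration, recalling that $\Delta_jD(jh+t)=0$ for $t<r$. This gives
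\begin{equation}\label{Y}
\Lambda Y_j\le\Big|\int_r^\infty\Xi(t)\,\Delta_jU(jh+t)dt\Big| .
\end{equation}
For $s\in[0,h)$, the points $jh+s$ split each $Y_j$ into two nonnegative parts, and each $|U(jh+s)|$ is at most the sum of two adjacent parts. Hence $\sum_jU^2(jh+s)\le2\sum_jY_j^2$, and $\int_0^\infty U^2dt\le2h\sum_jY_j^2$. By \eqref{Y}, the Cauchy--Schwarz inequality and \eqref{bessel},
\[
\Lambda^2\sum_j\mathbb EY_j^2\le(1+e^{\delta\theta})^2h\int_0^\infty\mathbb EU^2(t)dt\le2(1+e^{\delta\theta})^2h^2\sum_j\mathbb EY_j^2 .
\]
The sum is finite by \eqref{rate} and positive by Step 1. Therefore $\Lambda\le\sqrt2(1+e^{\delta\theta})h$. Finally, $\tanh x\ge x/\sqrt{1+x^2}$ for $x\ge0$ gives
\[
\frac1{1+e^{\delta\theta}}\int_0^\theta e^{\delta s}ds\ge\frac\theta{\sqrt{4+\delta^2\theta^2}},
\]
and \eqref{nec1} follows.
\end{proof}

\begin{remark}
Lemma \ref{Lnec}, and hence the upper bounds of Theorem \ref{T4}, remain true if \eqref{rate} is required only for $C^\infty$ delays. In Step 1, replace $\tau_u$ on each $I_j$ by a smooth function with values in $[r,r+\theta]$ that equals $r$ near the endpoints and agrees with the two-valued delay outside a set of small measure. For any $\varepsilon>0$, we can arrange that \eqref{adv} holds up to an error $\chi$ with $\int_{I_j}e^{\delta t}|\chi|dt\le\varepsilon2^{-j}$. This adds $O(\varepsilon2^{-j})$ to \eqref{Y} and to the recursion for $e^{\delta jr}Z_j$. If \eqref{nec1} or \eqref{nec2} failed, the proof would give $\mathbb E\int_0^\infty e^{-qt}|D|dt=O(\varepsilon)$. Since $\int_0^\infty e^{-qt}\bar w\,dt=\frac\lambda2\int_0^\infty e^{-qt}D\,dt$, identity \eqref{mom} would give $1=z_0(0)=O(\varepsilon)$, which is impossible.
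\end{remark}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{T4}]
(i) Let $\theta k(r)<1/4$. By continuity, this inequality persists when $\delta$ is replaced by a slightly larger $\delta'$. We choose $\delta'$ so that no $a_n$ lies in $[-\delta',-\delta)$. Lemma \ref{Lfeas} and Theorem \ref{T1}, applied with $\delta'$, give the lower bound.

Conversely, let a causal controller achieve a rate larger than $\delta$ for some $\theta>0$. It does so on every subinterval of $[r,r+\theta]$. Put $x=\theta k(0)$, so that $\delta\theta\le x/2$. Apply \eqref{nec1} to the interval $[r+\frac34\theta,r+\theta]$ with $h=\theta/6$. Since $k'(r)\ge k(0)^2/2$, we obtain
\[
x^2/48\le\sqrt{8+x^2/32}.
\]
Hence $x<14$ and $\delta\theta<7$. Next, apply \eqref{nec1} to $[r+\frac12\theta,r+\theta]$ with $h=(r-t)/3$, where $0\le t<r$. This gives
\[
\theta(r-t)k'(t)\le6\sqrt{8+49/2}.
\]
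By \eqref{lc}, $\theta(k(r)-k(0))\le6e\sqrt{32.5}<93$. Therefore $\theta k(r)<107$.

(ii) If $r<r_-$, then \eqref{one} holds with $m=0$ for a small positive decay rate, and Theorem \ref{T1} applies. If $r\ge r_+$, then \eqref{nec2} fails. The inequality $q\theta/(1-e^{-q\theta})<e^{q\theta/2}$ gives $r_+-r_-<\theta/2$. Finally, $r_+$ is decreasing in $\theta$, and $r_\pm=\frac1q\ln\frac2{q\theta}+O(\theta)$ as $\theta\to0$. This yields the limit.
\end{proof}

\section{Example: the rod with one unstable mode}
We take the data of \cite{KF}: $q=3$, and $c$ is the indicator function of $[0.3,0.9]$. Then $N_0=0$ and $c_0=0.6$, so \eqref{LMI} has order two. Table \ref{Tab} compares Theorem \ref{T4}(ii) with the largest values of $r$ reported in \cite{KF} for a known input delay and $\tau_M=\theta$. Our values hold for every $\tau_M$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
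$\theta$ & $10^{-7}$ & $0.01$ & $0.04$\\
\hline
Largest $r$ certified in \cite{KF} & 0.44 & 0.30 & 0.25\\
\hline
Theorem \ref{T1} stabilizes for $r\le$ & 5.237 & 1.394 & 0.918\\
\hline
No causal controller stabilizes for $r\ge$ & 5.238 & 1.400 & 0.939\\
\hline
\end{tabular}
\caption{\label{Tab}Admissible constant part of the input delay.}
\end{table}

The values of \cite{KF} were obtained with fixed gains and $N\le30$. Ours allow $N$ to be as large as the proof of Theorem \ref{T1} requires, and we have not optimized it.

\section{Conclusion}
For the heat equation with known fast-varying delays, the only obstruction to stabilization is the unforeseen variation of the input delay. We determined its largest admissible size over all causal controllers up to absolute constants, and with the exact asymptotic constant for one unstable mode. A finite-dimensional observer-based controller attains these bounds. The exact value of $\theta^*(r,\delta)$ remains open, and the constants in \eqref{main} are not optimized. For an unknown input delay our upper bounds still apply, but Theorem \ref{T2} does not give a matching lower bound.

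\end{document}
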